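\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\title[A Variational Proof of the Spectral Gap]{A Variational Proof of the Spectral Gap on Small Special Lagrangian Necks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a\overline L\subset\C^n$, $n\ge3$, be a cohomogeneity-one special Lagrangian neck of size $a$. Stolarski and Su determined the top of the odd spectrum of the linearized self-shrinker operator on $a\overline L$ as $a\searrow0$ by gluing interior and exterior eigenfunctions. We give a short proof of their theorem, based on the min--max principle and one elementary bound for eigenfunctions near the neck. The proof also improves their estimates for the eigenvalue errors and the $a$-derivatives of these errors from $O(a)$ and $O(1)$ to $O(a^{n-2})$ and $O(a^{n-3})$. Their identification of the scaling mode follows as well.
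\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Type II singularity of a parabolic equation is often modeled on a stationary solution that concentrates faster than the self-similar rate. To find the rate of concentration, one linearizes the rescaled equation at a small copy of the stationary solution and follows the spectrum as the size of this copy tends to zero. Spectral problems of this kind were solved by Had\v zi\'c--Rapha\"el~\cite{HR} and Zhang~\cite{Zhang} for the Stefan problem, by Collot--Merle--Rapha\"el~\cite{CMR} for the semilinear heat equation, and by Collot--Ghoul--Masmoudi--Nguyen~\cite{CGMN} for the Keller--Segel system.

For Lagrangian mean curvature flow, the corresponding theorem is due to Stolarski--Su~\cite{SS1}. They used it to construct singularities with explicit curvature blow-up rates~\cite{SS2}, some of which have bounded mean curvature~\cite{SS3}. The purpose of this paper is to give a simpler proof of that theorem.

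Fix $n\ge3$. For $a>0$, the cohomogeneity-one special Lagrangian $a\overline L\subset\C^n$ is described by its profile function, the even solution $f_a:\R\to\R$ of
\begin{equation}\label{eq profile}
\frac{f_a''}{1+(f_a')^2}+(n-1)\frac{sf_a'-f_a}{s^2+f_a^2}=0,\qquad f_a(0)=a,\quad f_a'(0)=0.
\end{equation}
Primes denote derivatives in $s$. Put
\[
g=1+(f_a')^2,\qquad \rho=\sqrt{s^2+f_a^2},\qquad F_a(s)=\frac12\int_0^s\sigma g(\sigma)\,d\sigma .
\]
When the profile of the rescaled flow is written as $f_a+u'$, the linear part of the equation for $u$ is
\[
H_au=\frac{1}{g^{1/2}\rho^{n-1}}\left(g^{-1/2}\rho^{n-1}u'\right)'-\frac s2u'+u .
\]
This operator is symmetric for the inner product
\[
\langle u,v\rangle_{L^2_a}=\int_\R uv\,e^{-F_a}g^{1/2}\rho^{n-1}\,ds .
\]
We prove the following.

\begin{theorem}[Eigenfunctions and Spectral Gap]\label{thm main}
Let $n\ge3$ and $K\in\N$. There are $a^*=a^*(n,K)\in(0,1)$ and $C=C(n,K)$ such that the following holds for $0<a\le a^*$.

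For each integer $0\le k\le K$, the operator $H_a$ has a smooth odd eigenfunction $\phi_{k,a}\in L^2_a$,
\[
H_a\phi_{k,a}=\bigl(1-k+\widetilde\lambda_k(a)\bigr)\phi_{k,a},
\]
where $\widetilde\lambda_k$ is a smooth function of $a$ with
\[
|\widetilde\lambda_k(a)|\le Ca^{n-2}\qquad\text{and}\qquad|\partial_a\widetilde\lambda_k(a)|\le Ca^{n-3}.
\]
Moreover, let $v\in C^2(\R)$ be odd, with $v,v',H_av\in L^2_a$ and $\langle v,\phi_{k,a}\rangle_{L^2_a}=0$ for $0\le k\le K$. Then
\begin{equation}\label{eq gap}
\langle v,H_av\rangle_{L^2_a}\le\bigl(-K+Ca^{n-2}\bigr)\|v\|_{L^2_a}^2 .
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{SS1} has the bounds $Ca$, $C$ and $-K+\epsilon$ in these three places. It follows by decreasing $a^*$ until $C(a^*)^{n-2}\le\epsilon$. Its constants are also allowed to depend on a gluing radius $s_0$, which is not needed here.

We also recover \cite[Proposition 1.2]{SS1}, which compares the first mode with the potential of the scaling deformation,
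\[
\beta_a(s)=\frac12\int_0^s\bigl(f_a(\sigma)-\sigma f_a'(\sigma)\bigr)\,d\sigma .
\]
For this we normalize by $\phi_{k,a}'(0)=1/(2a)$, which is the normalization produced by the construction in \cite{SS1}.

\begin{proposition}[The Scaling Mode]\label{prop scaling}
For $n\ge 3$, $K\in\N$ and $0<a\le a^*(n,K)$, we have $\|\phi_{0,a}-a^{-2}\beta_a\|_{L^2_a}\le C(n)\,a$ and
\[
\Bigl|\langle\phi_{0,a},a^{-2}\beta_a\rangle_{L^2_a}-\|\phi_{0,a}\|^2_{L^2_a}\Bigr|+\sum_{k=1}^K\bigl|\langle\phi_{k,a},a^{-2}\beta_a\rangle_{L^2_a}\bigr|\le C(n,K)\,a .
\]
\end{proposition}

The proof in \cite{SS1} builds a generalized kernel on the neck, solves interior and exterior fixed point problems, and matches the solutions while tracking their derivatives in two parameters. It then counts zeros and applies Sturm theory to show that no eigenvalue has been missed. We use none of these steps. For each $a$, the spectral theorem already provides all the odd eigenfunctions, in order. Integrating their equation once shows that they satisfy $|u|+(a+s)|u'|\le C$ for small $s\ge 0$. On such functions, the quadratic forms of the neck and of its asymptotic cone differ by at most a multiple of
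\[
a^n\int_0^\infty\frac{ds}{(a+s)^3}=\frac{a^{n-2}}2,
\]
and the same integral bounds $a\partial_a$ of the forms. This one estimate gives the eigenvalues, their derivatives and the gap.

The idea comes from the classical theory of domains with small holes. An odd function vanishes on the waist of the neck, so each half of $a\overline L$ behaves like a cone with a Dirichlet hole of capacity comparable to $a^{n-2}$. For the effect of such a hole on eigenvalues, and for the use of cut-off eigenfunctions as test functions, see Rauch--Taylor~\cite{RT}, Ozawa~\cite{Ozawa}, Courtois~\cite{Courtois} and Abatangelo--Felli--Hillairet--L\'ena~\cite{AFHL}. The flat Gaussian problem with a hole is the one treated in \cite{HR,Zhang}. Spectral convergence for compact manifolds degenerating to a conical singularity was studied by Rowlett~\cite{Rowlett}. We do not invoke these results, nor any lemma of \cite{SS1}. Beyond calculus, we use only the spectral theory of compact operators and the classical properties of Laguerre polynomials. The finer pointwise estimates of \cite[\S3.4]{SS1} are not part of the two statements above and are not reproved.

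Section~\ref{sec prelim} estimates the coefficients of $H_a$ and sets up the eigenvalue problem for fixed $a$. Section~\ref{sec main} proves Theorem~\ref{thm main} and then Proposition~\ref{prop scaling}.

\section{Preliminaries}\label{sec prelim}

\subsection{Notation}
Since we consider odd functions, we work on the half-line $s\ge0$. We take $0\le a\le1$ and write
\[
r=a+s,\qquad \overline c_0=\cot\frac{\pi}{2n},\qquad\kappa=1+\overline c_0^{\,2}\ge4,\qquad\gamma(s)=e^{-\kappa s^2/4}.
\]
The value $a=0$ refers to the cone, with profile $f_0(s)=\overline c_0s$. The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$, $K$ and any parameters shown as subscripts. We write $A\sim B$ if $A\lesssim B\lesssim A$.

\subsection{The Profile and the Weights}
The profile curves are the classical level curves of $\re z^n$; see Harvey--Lawson~\cite{HL}. We use this description to see that they depend smoothly on $\xi=a^n$ up to $\xi=0$.

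For $y\ge\overline c_0s$, write $y+is=\rho e^{i\theta}$ with $0\le\theta\le\frac\pi{2n}$. Away from the origin,
\[
\partial_y\re(y+is)^n=n\rho^{n-1}\cos((n-1)\theta)>0,
\]
and $\re(y+is)^n$ increases from $0$ to $\infty$ on $y\ge\overline c_0s$. Hence $\re(y+is)^n=\xi$ has a unique solution $y(s,\xi)\ge\overline c_0s$. By the implicit function theorem, it is smooth on $[0,\infty)^2\setminus\{(0,0)\}$, boundary included. Implicit differentiation gives $\arctan y_s=(n-1)\theta=(n-1)\arctan(s/y)$, and differentiating again gives \eqref{eq profile}. The initial values agree, so $f_a(s)=y(s,a^n)$. That is,
\begin{equation}\label{eq polar}
f_a+is=\rho e^{i\theta},\qquad\rho^n\cos n\theta=a^n,\qquad f_a'=\tan((n-1)\theta).
\end{equation}

Under $(s,\xi)\mapsto(\lambda s,\lambda^n\xi)$, the positive smooth functions $\rho$ and $g$ are homogeneous of degrees $1$ and $0$, and $\partial_\xi$ lowers the degree by $n$. Since the set $\{r=1\}$ is compact,
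\begin{equation}\label{eq homog}
\rho\sim r,\qquad g\sim1,\qquad|\partial_\xi^j\log\rho|+|\partial_\xi^j\log g|+|\partial_\xi^jg|\lesssim_jr^{-jn}\quad(j\ge1).
\end{equation}
As $g=\kappa$ at $\xi=0$, it follows that $|\kappa-g|\lesssim\min\{1,(a/s)^n\}$. Because $n\ge3$, we may therefore normalize the Gaussian at infinity:
\begin{equation}\label{eq Fhat}
\widehat F_a(s):=\frac{\kappa s^2}4+\frac12\int_s^\infty\sigma\bigl(\kappa-g(\sigma)\bigr)\,d\sigma,\qquad\Bigl|\widehat F_a-\frac{\kappa s^2}4\Bigr|\lesssim a^2 .
\end{equation}
Then $\widehat F_a'=sg/2$, so $F_a=\widehat F_a-\widehat F_a(0)$, and
\begin{equation}\label{eq divergence}
H_au=u+\frac{(p_au')'}{w_a},\qquad\text{where}\quad w_a=g^{1/2}\rho^{n-1}e^{-\widehat F_a},\quad p_a=\frac{w_a}g .
\end{equation}

\begin{lemma}[Estimates for the Weights]\label{lem weights}
Let $q_a$ denote either $p_a$ or $w_a$. For $0<a\le1$ and $s>0$,
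\[
q_a\sim r^{n-1}\gamma\qquad\text{and}\qquad|q_a-q_0|+a|\partial_aq_a|\lesssim a^n(r^{-1}+r)\gamma .
\]
Moreover, $|\partial_a^jq_a|\lesssim_{j,a_0}w_1$ for $j\ge 1$ and $0<a_0\le a\le1$.
\end{lemma}

\begin{proof}
The first estimate follows from \eqref{eq homog} and \eqref{eq Fhat}. Differentiating \eqref{eq Fhat} under the integral gives $|\partial_\xi^j\widehat F_a|\lesssim_jr^{2-jn}$, so
\[
|\partial_\xi^j\log q_a|\lesssim_jr^{-jn}+r^{2-jn}\qquad(j\ge1).
\]
These quantities are bounded when $a\ge a_0$, which proves the last assertion. Taking $j=1$ and using $\partial_a=na^{n-1}\partial_\xi$ gives
\[
|\partial_aq_a|\lesssim a^{n-1}(r^{-1}+r)\gamma .
\]
For fixed $s$ the right side is increasing in $a$. Integrating from $0$ to $a$ therefore gives the bound for $q_a-q_0$.
\end{proof}

\subsection{Weighted Sobolev Spaces}
For $0\le a\le1$ define the bilinear forms
\[
E_a(u,v)=\int_0^\infty p_au'v'\,ds,\qquad M_a(u,v)=\int_0^\infty w_auv\,ds .
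\]
Write $E_a(u)=E_a(u,u)$ and $M_a(u)=M_a(u,u)$. Let $\dot E_a$ and $\dot M_a$ be the forms with weights $\partial_ap_a$ and $\partial_aw_a$. For odd functions, $\langle u,v\rangle_{L^2_a}=2e^{\widehat F_a(0)}M_a(u,v)$, and $e^{\widehat F_a(0)}\sim1$.

Let $X$ be the Hilbert space of locally absolutely continuous $u:[0,\infty)\to\R$ with $u(0)=0$ and $\|u\|_X^2=E_1(u)+M_1(u)<\infty$. By Lemma~\ref{lem weights}, $E_a+M_a$ is an equivalent inner product on $X$ for each fixed $a>0$. Whenever we integrate $E_a(u,v)$ by parts, the boundary expression $p_auv'$ is integrable by the Cauchy--Schwarz inequality. It thus tends to zero along a sequence $s\to\infty$, and there is no contribution from infinity.

The next lemma is standard. Inequality \eqref{eq tail} is a form of Ecker's inequality~\cite{Ecker}, which is also used for compactness in \cite{SS1}. Identity \eqref{eq HF} is the Hellmann--Feynman formula; see Kato~\cite{Kato} for the general theory.

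\begin{lemma}[The Spectrum at a Fixed Scale]\label{lem fixed}
Let $0<a<1$. Every $u\in X$ satisfies
\begin{equation}\label{eq tail}
M_a(su)\lesssim E_a(u)+M_a(u).
\end{equation}
There are numbers $0\le\mu_0(a)<\mu_1(a)<\cdots$ and $M_a$-orthonormal functions $e_k=e_{k,a}\in X$, with smooth odd extensions to $\R$, such that $H_ae_k=(1-\mu_k)e_k$ and
\begin{equation}\label{eq expansion}
M_a(u)=\sum_kM_a(u,e_k)^2,\qquad E_a(u)=\sum_k\mu_kM_a(u,e_k)^2\qquad(u\in X).
\end{equation}
Each $\mu_k$ is smooth in $a$, and
\begin{equation}\label{eq HF}
\partial_a\mu_k=\dot E_a(e_k)-\mu_k\dot M_a(e_k).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=r^{n-1}\gamma$. Since $\kappa\ge4$ and $2suu'\le s^2u^2+(u')^2$,
\[
(s\omega u^2)'\le\bigl(nu^2+(u')^2-s^2u^2\bigr)\omega .
\]
The left side has nonnegative integral over every interval $[0,R]$, and \eqref{eq tail} follows. By \eqref{eq tail} and the Arzel\`a--Ascoli theorem, $X$ embeds compactly in $L^2(w_a\,ds)$.

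Define $T_a:X\to X$ by $(E_a+M_a)(T_au,v)=M_a(u,v)$ for all $v\in X$. This operator is compact, injective, positive and self-adjoint for $E_a+M_a$. Write its eigenvalues as $(1+\mu_k)^{-1}$. The spectral theorem gives \eqref{eq expansion}, with
\begin{equation}\label{eq weak}
E_a(e_k,v)=\mu_kM_a(e_k,v)\qquad(v\in X).
\end{equation}
Thus $-(p_ae_k')'=\mu_kw_ae_k$ and $e_k(0)=0$. The coefficients extend to smooth positive even functions on $\R$. By uniqueness for the initial value problem, $e_k$ extends to a smooth odd solution and $\mu_k$ is simple.

By the last assertion of Lemma~\ref{lem weights}, $E_a$, $M_a$ and hence $T_a$ depend smoothly on $a$ in norm. The $\mu_k$ are continuous by the min--max principle. Fix $a_0$ and a small circle about $(1+\mu_k(a_0))^{-1}$. For $a$ near $a_0$, the Riesz projection $\frac1{2\pi i}\oint(z-T_a)^{-1}dz$ is smooth in $a$ and has range spanned by $e_{k,a}$. Applying it to $e_{k,a_0}$ and normalizing gives a smooth local choice of $e_{k,a}\in X$. So $\mu_k=E_a(e_k)$ is smooth. Finally, differentiate $E_a(e_k)-\mu_kM_a(e_k)=0$. The terms containing $\partial_ae_k$ cancel by \eqref{eq weak}, leaving \eqref{eq HF}.
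\end{proof}

\section{Eigenvalues and Eigenfunctions}\label{sec main}

Fix $K\in\N$. We first bound the eigenfunctions near the neck and recall the spectrum of the cone. We then compare the two problems.

\subsection{Eigenfunctions Near the Neck}

The following lemma is the only pointwise information about the $e_k$ needed for Theorem~\ref{thm main}.

\begin{lemma}[Neck Estimate]\label{lem neck}
There is $\delta=\delta(n,K)\in(0,\frac12]$ such that, if $0<a\le\delta$ and $\mu_k(a)\le K+1$, then
\[
|e_k|+r|e_k'|\lesssim1\qquad\text{on }[0,\delta].
\]
\end{lemma}

\begin{proof}
Write $e=e_k$ and $N=\max_{[0,\delta]}|e|>0$. By Lemma~\ref{lem weights}, $w_a(\sigma)\lesssim p_a(s)$ for $0\le\sigma\le s\le1$. Integrating the equation gives, for $0\le x\le s\le\delta$,
\begin{equation}\label{eq flux}
\bigl|(p_ae')(s)-(p_ae')(x)\bigr|=\mu_k\Bigl|\int_x^sw_ae\,d\sigma\Bigr|\le C_1Ns\,p_a(s),
\end{equation}
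where $C_1=C_1(n,K)$ does not depend on $\delta$. Fix $\delta\le\frac12$ with $C_1\delta^2\le\frac12$.

Choose $x\in[0,\delta]$ with $|e(x)|=N$. Since $e(0)=0$, either $x=\delta$ or $e'(x)=0$. In the second case, \eqref{eq flux} gives $|e'|\le C_1N\delta$ on $[x,\delta]$. In both cases $|e(\delta)|\ge N/2$. On $[\delta,1]$ we have $p_a,w_a\gtrsim1$, so
\[
\frac N2\le|e(\delta)|\le\int_\delta^1\bigl(2|e|+|e'|\bigr)\,ds\lesssim\bigl(M_a(e)+E_a(e)\bigr)^{1/2}\lesssim1 .
\]

Next, the mean value theorem gives $x_1\in(0,a)$ with $|e'(x_1)|\le N/a$. Hence $|(p_ae')(x_1)|\lesssim a^{n-2}$. Applying \eqref{eq flux} between $x_1$ and any $s\in[0,\delta]$ yields
\[
|(p_ae')(s)|\lesssim a^{n-2}+r^n\lesssim r^{n-2}.
\]
Dividing by $p_a\sim r^{n-1}$ completes the proof.
\end{proof}

\subsection{The Limiting Cone}

At $a=0$ we have $w_0=\kappa p_0=\kappa^{n/2}s^{n-1}\gamma$. In the variable $x=\kappa s^2/4$, the measure $w_0\,ds$ is a multiple of $x^{n/2-1}e^{-x}dx$, and
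\[
w_0^{-1}(p_0u')'=xu_{xx}+\Bigl(\frac n2-x\Bigr)u_x .
\]
The Laguerre polynomials $L_j^{(n/2-1)}(x)$, $j\ge0$, are eigenfunctions of the right side with eigenvalues $-j$. They form a complete orthogonal system in $L^2((0,\infty),x^{n/2-1}e^{-x}dx)$ \cite[\S5.1 and \S5.7]{Szego}. Let $P_j(s)$ be $L_j^{(n/2-1)}(\kappa s^2/4)$, scaled so that $M_0(P_j)=1$.

\begin{lemma}[The Spectrum of the Cone]\label{lem cone}
Let $k\ge0$.
\begin{itemize}
\item[(i)] If $P\in\spn\{P_0,\dots,P_k\}$, then $E_0(P)\le kM_0(P)$.
\item[(ii)] If $u\in X$ and $M_0(u,P_j)=0$ for all $j<k$, then $E_0(u)\ge kM_0(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $p_0(0)=0$, integration by parts gives $E_0(u,P_j)=jM_0(u,P_j)$ whenever $u$ is a polynomial or $u\in X$. This proves (i). For (ii), put $c_j=M_0(u,P_j)$. For every $J$,
\[
0\le E_0\Bigl(u-\sum_{j\le J}c_jP_j\Bigr)=E_0(u)-\sum_{j\le J}jc_j^2 .
\]
Hence $E_0(u)\ge k\sum_jc_j^2=kM_0(u)$, by completeness.
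\end{proof}

\subsection{Comparing the Neck and the Cone}

From now on, $\delta$ is the constant of Lemma~\ref{lem neck}.

\begin{lemma}[Comparison of the Forms]\label{lem compare}
Let $0<a\le\delta$. Suppose that $u\in X$ satisfies $E_a(u)+M_a(u)\le B$, and that $|u|+r|u'|\le B$ almost everywhere on $[0,\delta]$. Then
\[
|E_a(u)-E_0(u)|+|M_a(u)-M_0(u)|+a|\dot E_a(u)|+a|\dot M_a(u)|\lesssim_Ba^{n-2}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem weights}, the left side is at most a constant times
\[
a^n\int_0^\infty(r^{-1}+r)\bigl(u^2+(u')^2\bigr)\gamma\,ds .
\]
On $[0,\delta]$ the integrand is $\lesssim B^2r^{-3}$, and $\int_0^\infty r^{-3}ds=\frac12a^{-2}$. On $[\delta,\infty)$ we have $r^{-1}+r\lesssim r^{n-1}$, so that part of the integral is $\lesssim E_a(u)+M_a(u)\le B$.
\end{proof}

\begin{theorem}[Eigenvalue Estimates]\label{thm eigenvalues}
There is $a^*=a^*(n,K)\in(0,\delta]$ such that, for $0<a\le a^*$ and $0\le k\le K$,
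\[
|\mu_k(a)-k|+a|\partial_a\mu_k(a)|\lesssim a^{n-2}.
\]
\end{theorem}

\begin{proof}
(Upper bound.) Let $\chi=\min\{1,s/a\}$. By counting dimensions, choose $P\in\spn\{P_0,\dots,P_k\}$ with $M_0(P)=1$ such that $u=\chi P\in X$ is $M_a$-orthogonal to $e_0,\dots,e_{k-1}$. The coefficients of the polynomial $P$ are $\lesssim1$ in absolute value. On $[a,\infty)$ we have $u=P$. On $[0,a]$ we have $|u|+a|u'|\lesssim1$, and the weights $p_a,w_a,p_0,w_0$ are all $\lesssim a^{n-1}$. Hence $u$ satisfies the hypotheses of Lemma~\ref{lem compare} with $B\lesssim1$, and
\[
|E_0(u)-E_0(P)|+|M_0(u)-M_0(P)|\lesssim a^{n-2}.
\]
By \eqref{eq expansion}, Lemma~\ref{lem compare} and Lemma~\ref{lem cone}(i), for small $a$,
\[
\mu_k\le\frac{E_a(u)}{M_a(u)}\le\frac{k+Ca^{n-2}}{1-Ca^{n-2}}\le k+C'a^{n-2}.
\]
In particular $\mu_K\le K+1$ for small $a$, so Lemma~\ref{lem neck} applies to $e_0,\dots,e_K$. Consequently Lemma~\ref{lem compare} applies, with $B\lesssim1$, to every $u\in\spn\{e_0,\dots,e_K\}$ with $M_a(u)=1$.

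(Lower bound.) Choose $u\in\spn\{e_0,\dots,e_k\}$ with $M_a(u)=1$ that is $M_0$-orthogonal to $P_0,\dots,P_{k-1}$. By \eqref{eq expansion}, Lemma~\ref{lem compare} and Lemma~\ref{lem cone}(ii),
\[
\mu_k\ge E_a(u)\ge E_0(u)-Ca^{n-2}\ge kM_0(u)-Ca^{n-2}\ge k-C'a^{n-2}.
\]

(Derivative.) By \eqref{eq HF} and Lemma~\ref{lem compare} with $u=e_k$,
\[
a|\partial_a\mu_k|\le a|\dot E_a(e_k)|+(K+1)\,a|\dot M_a(e_k)|\lesssim a^{n-2}.\qedhere
\]
\end{proof}

\subsection{Spectral Gap}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Apply Theorem~\ref{thm eigenvalues} with $K+1$ in place of $K$. Put $\widetilde\lambda_k=k-\mu_k$, and let $\phi_{k,a}$ be the multiple of $e_k$ with $\phi_{k,a}'(0)=1/(2a)$. This is possible because $e_k'(0)\ne0$, by uniqueness for the initial value problem. Lemma~\ref{lem fixed} and Theorem~\ref{thm eigenvalues} give all the assertions about $\phi_{k,a}$ and $\widetilde\lambda_k$.

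Let $v$ be as in the statement. Its restriction to $[0,\infty)$ lies in $X$ and is $M_a$-orthogonal to $e_0,\dots,e_K$. Integrating \eqref{eq divergence} by parts and using \eqref{eq expansion},
\[
M_a(v,H_av)=M_a(v)-E_a(v)\le(1-\mu_{K+1})M_a(v)\le\bigl(-K+Ca^{n-2}\bigr)M_a(v).
\]
Multiplying by $2e^{\widehat F_a(0)}$ gives \eqref{eq gap}.
\end{proof}

\subsection{The Scaling Mode}

\begin{proof}[Proof of Proposition~\ref{prop scaling}]
We may assume $K\ge1$ and decrease $a^*$ as needed. Write $b=a^{-2}\beta_a$ and $\phi_k=\phi_{k,a}$. By \eqref{eq polar},
\[
f_a-sf_a'=\frac{\rho\cos n\theta}{\cos((n-1)\theta)}=a^ng^{1/2}\rho^{1-n},
\]
and so
\begin{equation}\label{eq b}
b'\sim a^{n-2}r^{1-n},\qquad p_ab'=\tfrac12a^{n-2}e^{-\widehat F_a},\qquad-(p_ab')'=\tfrac s2b'w_a .
\end{equation}
In particular $b\in X$ and $0\le b\lesssim1$, while $b\gtrsim1$ for $s\ge a$.

(Size of the eigenfunctions.) Since $\phi_k'(0)=1/(2a)=b'(0)$, integrating the equation for $\phi_k$ and using \eqref{eq b} gives
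\begin{equation}\label{eq volterra}
\phi_k'(s)=e^{F_a(s)}b'(s)-\frac{\mu_k}{p_a(s)}\int_0^sw_a\phi_k\,d\sigma .
\end{equation}
By \eqref{eq tail}, there is $R=R(n,K)\ge1$ such that $[0,R]$ carries at least half of $M_a(\phi_k)$ for each $k\le K$. By \eqref{eq volterra}, the function $m(s)=\max_{[0,s]}|\phi_k|$ satisfies $m(s)\lesssim1+\int_0^sm$ on $[0,R]$. Gr\"onwall's inequality gives $m(R)\lesssim1$, and hence $M_a(\phi_k)\lesssim1$. For $k=0$, \eqref{eq volterra} now gives
\[
|\phi_0'-b'|\lesssim s^2b'+\mu_0\lesssim a^{n-2}r^{3-n}+a^{n-2}\lesssim a\qquad\text{on }[0,1].
\]
Thus $|\phi_0-b|\lesssim a$ on $[0,1]$.

(Projection onto $\phi_0$.) Write $b=c\phi_0+\eta$ with $M_a(\eta,\phi_0)=0$. By \eqref{eq weak} and \eqref{eq b},
\[
\mu_jM_a(b,e_j)=E_a(b,e_j)=\tfrac12M_a(sb',e_j).
\]
We have $\mu_j\ge\frac12$ for all $j\ge1$, and $sb'\lesssim(a/r)^{n-2}\le a/r$. So \eqref{eq expansion} and Bessel's inequality give
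\[
M_a(\eta)=\sum_{j\ge1}M_a(b,e_j)^2\le M_a(sb')\lesssim a^2\int_0^\infty r^{n-3}\gamma\,ds\lesssim a^2 .
\]
Consider the identity $(1-c)\phi_0=(\phi_0-b)+\eta$. On $[\frac12,1]$ we have $\phi_0\gtrsim1$ and $w_a\sim1$, so taking $L^2$ norms there gives $|1-c|\lesssim a$. The same identity on $[0,\infty)$ then gives $M_a(\phi_0-b)\lesssim a^2$. This is the first estimate of the proposition, and taking $K=1$ shows that its constant depends only on $n$.

By orthogonality, the left side of the second estimate is $\sum_{k=0}^K|\langle\phi_k,b-\phi_0\rangle_{L^2_a}|$. This is $\lesssim a$ by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
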